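\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
{\large Critical Wigner angles of multi-qubit W and GHZ states\\ under the Lorentz transformation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The loss of genuine multipartite spin entanglement under a Lorentz boost is investigated for $N$ spin-$1/2$ particles with an arbitrary momentum state. We study the critical Wigner angle, below which no momentum state and no boost direction can make the spin state biseparable. It is shown that for the W-state this angle is $2N^{-3/4}\,[1+O(N^{-1/2})]$. The lower bound follows from a biseparability inequality, and the matching upper bound from an explicit momentum distribution and an explicit decomposition of the transformed state. The critical angle of the GHZ state is $\pi/(2N)$, and that of the W-state is strictly larger for every $N\ge3$. The exponent $3/4$ also holds for all Dicke states with a fixed number of excitations.
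\end{abstract}

{\bf keywords:} Lorentz transformation, Wigner angle, Multi-qubits, Genuine entanglement, Fidelity

\section{Introduction}

Genuine multipartite entanglement is the part of entanglement that cannot be prepared while the users are split into two groups. The GHZ and W-states are its standard examples. Several tools detect it, among them projective witnesses \cite{Bourennane}, inequalities between matrix elements \cite{GS}, and witnesses built from excitation numbers \cite{Haffner,BG}. Its decay has been studied under independent noise and under collective noise \cite{Aolita,Carnio}.

In relativity the entanglement of spins also depends on the observer, because a boost rotates each spin by an angle that depends on its momentum \cite{PST,GA}. Esfahani and Aghaee \cite{EA} calculated the spin fidelity of boosted three-qubit GHZ and W-states. Huber et al.\ \cite{Huber} showed that a boost can make a genuinely entangled spin state biseparable, and examined a three-particle example with sharp momenta. Recently, Churilov \cite{Churilov} characterized the one-particle channels that a fixed boost generates from inversion-symmetric transverse momenta.

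Metwally \cite{Metwally} compared the fidelity, capacity and tangle of the three-qubit states. He concluded that the W-state is the more robust one, and that equal Wigner angles are favourable. The final states in that work, however, differ from the initial ones by a local unitary operation. Such an operation changes neither the capacity nor the three-tangle, and the three-tangle of the W-state is zero \cite{CKW}. A comparison of robustness therefore has to use the mixed state that remains when the momenta are traced out.

Here we make this comparison for $N$ particles, taking the worst case over all momentum states and all boost directions. The main result is that the critical Wigner angle of the W-state is
\[
\Omega_c(W)=2N^{-3/4}\bigl[1+O(N^{-1/2})\bigr].
\]
To our knowledge, neither the exponent nor the constant has been obtained before. The GHZ value $\pi/(2N)$ is elementary and serves as a benchmark. We prove that the W-state exceeds it for every $N\geq3$, which includes the three-qubit case of \cite{Metwally}.

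The model and the transformed states are described in Sec.~2. Sec.~3 bounds the fidelities and the excitation weights. The critical angles are obtained in Sec.~4 and discussed in Sec.~5.

\section{The Suggested Model}

A source sends $N\ge3$ distinguishable massive particles to $N$ users in the state $\ket{\psi_{mom}}\ket{\psi_{spin}}$. The momentum part may be entangled. Its only restriction is that no particle has rapidity larger than $\eta$. The spin part is one of
\begin{equation}
\ket{G}=\frac{\ket{0\cdots0}+\ket{1\cdots1}}{\sqrt2},\qquad
\ket{D_k}=\binom Nk^{-1/2}\sum_{|S|=k}\ket{S},\qquad \ket W=\ket{D_1},
\end{equation}
where $\ket S$ has the qubits of the set $S$ in the state $1$ and the others in the state $0$. Spin means the canonical spin, as in \cite{PST,GA}.

The observer is boosted with rapidity $\xi$ along a unit vector $\vec e$. An additional rotation of the observer is a local unitary operation and can be ignored. Let $B=\exp(\xi\,\vec e\cdot\vec\sigma/2)$, and let $B_p=\exp(\eta_p\,\hat p\cdot\vec\sigma/2)$ be the standard boost of the momentum $p$. The Wigner rotation $U(p)$ is the unitary factor in the polar decomposition of $BB_p$. Hence
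\begin{equation}
U(p)\propto BB_p+B^{-1}B_p^{-1}\propto 1+\lambda\,\vec e\cdot\hat p+i\lambda(\vec e\times\hat p)\cdot\vec\sigma,
\qquad \lambda=\tanh\frac\xi2\tanh\frac{\eta_p}2 .
\end{equation}
Half of the rotation angle equals $\arg(1+\lambda e^{i\vartheta})$, where $\vartheta$ is the angle between $\vec e$ and $\hat p$. The maximum of this argument is $\arcsin\lambda$. The allowed rotations are therefore exactly those with axis orthogonal to $\vec e$ and angle at most $\Omega$, where
\begin{equation}\label{angle}
\sin\theta=\tanh\frac\xi2\tanh\frac\eta2,\qquad \theta=\frac\Omega2 .
\end{equation}
Tracing out the momenta, whose joint distribution is $\mu$, gives
\begin{equation}\label{rho}
\rho=\int d\mu\;U\proj{\psi_{spin}}U^\dagger,\qquad U=U_1\otimes\cdots\otimes U_N,\quad U_j=U(p_j).
\end{equation}

A state is biseparable if it is a mixture of pure states, each of which is a product across some bipartition. Otherwise it is genuinely entangled. We define the {\it critical angle} $\Omega_c(\psi_{spin})$ as the least $\Omega$ for which some $\vec e$ and some $\mu$ make $\rho$ biseparable. The minimum is attained, by compactness.

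Sharp momenta are allowed in this definition, but normalizable wave packets give the same infimum. To see this, write an allowed rotation as $U_j=v_0+iv_1\sigma_1+iv_2\sigma_2$, with a real unit vector $v$ and two orthogonal axes $1,2$ orthogonal to $\vec e$. A one-particle channel depends linearly on the average of $vv^T$. A positive matrix of unit trace near $vv^T$, with eigenvalues $l_0\ge l_1\ge l_2$ and eigenvectors $w_i$, is the average of $v'v'^T$ over $v'=\sqrt{l_0}w_0\pm\sqrt{l_1}w_1\pm\sqrt{l_2}w_2$. Thus, for any $\Omega'>\Omega$ and small $\delta>0$, the matrix $(1-\delta)vv^T+\delta I/3$ is interior to the set allowed at $\Omega'$. Distributions with a density give a dense convex subset of that set, so they realize this matrix. The corresponding channel is
\[
X\mapsto(1-\delta)U_jXU_j^\dagger+\tfrac\delta3\,(X+\sigma_1X\sigma_1+\sigma_2X\sigma_2).
\]
Its second term is entanglement breaking. By Carath\'eodory's theorem we may take $\mu$ finitely supported and make this replacement in every branch. The result is $(1-\delta)^N\rho$ plus a biseparable operator, so biseparability is preserved.

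For the lower bounds on $\Omega_c$ we allow arbitrary axes. We write $U_j=\exp(-i\vec h_j\cdot\vec\sigma)$ with $|\vec h_j|\le\theta$, and split $\vec h_j$ into its $z$ component and its transverse part. Put
\begin{equation}
u=\frac1N\sum_j|\vec h_j^\perp|^2,\qquad z=\frac1N\sum_j(h_j^z)^2,\qquad u+z\le\theta^2 .
\end{equation}
Their averages over $\mu$ are denoted by $\bar u$ and $\bar z$. Each rotation acts as
\begin{equation}\label{single}
U_j\ket0=c_j(\ket0+\tau_j\ket1),\qquad U_j\ket1=c_j(\omega_j\ket0+\gamma_j\ket1),
\end{equation}
where $\gamma_j=c_j^*/c_j$ and $\omega_j=-\gamma_j\tau_j^*$. The coefficients satisfy
\begin{equation}\label{coef}
\cos\theta\le|c_j|\le1,\qquad |c_j\tau_j|=|c_j\omega_j|\le|\vec h^\perp_j|,\qquad |c_j(\gamma_j-1)|\le2|h_j^z| .
\end{equation}
With $\kappa=N^{-1/2}\prod_jc_j$ and $A=\sum_j\omega_j$, the amplitudes of $U\ket W$ with zero, one and two excitations are
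\begin{equation}\label{amp}
\begin{aligned}
\mathcal B_\emptyset&=\kappa A,\qquad \mathcal B_j=\kappa\bigl[\gamma_j+\tau_j(A-\omega_j)\bigr],\\
\mathcal B_{ij}&=\kappa\bigl[\tau_i\gamma_j+\tau_j\gamma_i+\tau_i\tau_j(A-\omega_i-\omega_j)\bigr].
\end{aligned}
\end{equation}

\section{Robustness of the transformed states}

\subsection{Fidelity}

We use the Mandelstam--Tamm inequality \cite{MT}: if the standard deviation of $H$ in the state $\psi$ is $\Delta H\le\pi/2$, then $|\bra\psi e^{-iH}\ket\psi|\ge\cos\Delta H$. In our case $H=\sum_j\vec h_j\cdot\vec\sigma_j$. For the GHZ state, $\Delta H\le\|H\|\le N\theta$ gives
\begin{equation}\label{FG}
\mathcal F_g=\bra G\rho\ket G\ge\cos^2N\theta\qquad(N\theta\le\pi/2).
\end{equation}

For the W-state, the transverse part of $H$ changes the excitation number and the longitudinal part conserves it, so their variances add. The transverse variance is
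\[
\sum_j|\vec h_j^\perp|^2+\frac2N\sum_{i\ne j}\vec h_i^\perp\cdot\vec h_j^\perp\le(3N-2)u,
\]
and the longitudinal one is at most $4z$. The function $y\mapsto\sin^2\sqrt y$ is concave on $[0,\pi^2/4]$. Hence, whenever $(3N-2)\theta^2\le\pi^2/4$,
\begin{equation}\label{FW}
\mathcal F_w=\bra W\rho\ket W\ge\cos^2\chi,\qquad
\chi^2=(3N-2)\theta^2-(3N-6)\bar z .
\end{equation}

The largest fidelity of a biseparable state is $1/2$ with $\ket G$ and $1-1/N$ with $\ket W$ \cite{Bourennane,Haffner}. A common rotation about the $x$-axis saturates (\ref{FW}) to leading order. So for both states the fidelity alone certifies genuine entanglement only up to angles of order $1/N$.

\subsection{The excitation weights}

Let $P_n$ be the probability of finding $n$ excitations in $\rho$. We divide it into a symmetric and a non-symmetric part,
\begin{equation}
p_n=\bra{D_n}\rho\ket{D_n},\qquad q_n=P_n-p_n .
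\end{equation}
For a pure state, $\sqrt{q_n}$ is the distance of the vector of $n$-excitation amplitudes from the constant vectors. For the W-state, $p_1=\mathcal F_w$.

\begin{lemma}\label{weights}
For the transformed W-state,
\begin{equation}\label{q1}
\sqrt{q_1}\le2\sqrt{\bar z}+(N-1)\theta^2 .
\end{equation}
If $\theta\le N^{-3/4}$, then, with absolute implied constants,
\begin{equation}\label{asym}
p_0+q_2\le N\bar u+O(N^{-1}),\qquad
\sqrt{q_1}\le2\sqrt{\bar z}+\tfrac12N\theta^2+O(N^{-5/4}).
\end{equation}
\end{lemma}

\begin{proof}
The weights are linear in $\rho$. By Minkowski's inequality it suffices to treat a single $U$. By (\ref{coef}), the vector $\kappa(\gamma_j-1)$ has norm at most $2\sqrt z$, and $|\kappa\tau_j(A-\omega_j)|\le(N-1)\theta^2/\sqrt N$. This gives (\ref{q1}).

Now let $\theta\le N^{-3/4}$, and let $\tau$ be the mean of the $\tau_j$. Separate the collective part of the rotation from the individual part by setting
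\[
\alpha=\sqrt N|\tau|,\qquad \beta^2=\sum_j|\tau_j-\tau|^2 .
\]
Then $\alpha^2+\beta^2=\sum_j|\tau_j|^2\le Nu+O(N^{-2})$, so $\alpha,\beta=O(N^{-1/4})$. Since $\gamma_j=1+O(\theta)$, we have $|A|/\sqrt N=\alpha+O(N^{-1})$. Equation (\ref{amp}) gives
\[
\sqrt{p_0}\le\alpha+O(N^{-1}),\qquad \sqrt{q_1}\le2\sqrt z+\alpha\beta+O(N^{-5/4}).
\]
It also gives $\mathcal B_{ij}=\kappa[\tau_i+\tau_j+O(N^{-5/4})]$. Because $\sum_{i<j}|\tau_i+\tau_j-2\tau|^2=(N-2)\beta^2$, it follows that
\[
\sqrt{q_2}\le\beta+O(N^{-3/4}).
\]
These three bounds and $2\alpha\beta\le\alpha^2+\beta^2$ prove (\ref{asym}).
\end{proof}

\section{Entanglement}

This section proves the following result.

\begin{theorem}
\begin{itemize}
\item[(a)] As $N\to\infty$, $\ \Omega_c(W)=2N^{-3/4}\bigl[1+O(N^{-1/2})\bigr]$.
\item[(b)] For every $N\ge3$, $\ \Omega_c(W)>\Omega_c(G)=\pi/(2N)$.
\item[(c)] For every fixed $k\ge1$, the product $N^{3/4}\,\Omega_c(D_k)$ lies between two positive constants, depending only on $k$, for all large $N$.
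\end{itemize}
\end{theorem}

\subsection{Biseparability inequalities}

The next lemma starts from the identity between products of amplitudes used by G\"uhne and Seevinck \cite{GS}. Inequality (\ref{I1}) involves the same quantities as the witnesses of \cite{Haffner,BG}. Inequality (\ref{I2}) also distinguishes $p_2$ from $q_2$, and this gives the sharp constant in (a). For $q_1=q_2=0$ it reduces to a known separability condition for mixtures of Dicke states \cite{Yu}.

\begin{lemma}\label{criteria}
Let $L=(N-2)/\sqrt{N-1}$ and $M=N/(2\sqrt{N-1})$. Every biseparable state satisfies
\begin{align}
p_1&\le q_1+L\sqrt{p_1q_1}+2M\sqrt{p_0P_2},\label{I1}\\
p_1&\le q_1+L\sqrt{p_1q_1}+\sqrt{Np_0q_2}+\sqrt{\frac{2N}{N-1}\,p_0p_2}\,.\label{I2}
\end{align}
For fixed $k\ge1$ there is $\epsilon_k>0$ such that, for large $N$, every biseparable state also satisfies
\begin{equation}\label{I3}
\epsilon_kN^{-1/2}p_k\le2\sqrt{p_kq_k}+\sqrt{P_{k-1}P_{k+1}} .
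\end{equation}
\end{lemma}

\begin{proof}
The left sides are linear in the state and the right sides are concave. It is therefore enough to consider a pure product $\ket\phi=\ket{\phi_I}\ket{\phi_J}$, with $|I|=m\le m'=|J|$. Let $x_i$ and $y_i$ be the overlaps of $\phi_I$ and $\phi_J$ with the $i$-excitation Dicke states of their own groups.

There is a unit vector $\ket w$ with one excitation, orthogonal to $\ket W$, such that
\[
\ket{D_1^I}\ket{D_0^J}=\frac{\sqrt m\ket W+\sqrt{m'}\ket w}{\sqrt N},\qquad
\ket{D_0^I}\ket{D_1^J}=\frac{\sqrt{m'}\ket W-\sqrt m\ket w}{\sqrt N}.
\]
Put $X=\langle W|\phi\rangle$ and $Y=\langle w|\phi\rangle$, so that $|X|^2=p_1$ and $|Y|^2\le q_1$. The identity $(x_0y_0)(x_1y_1)=(x_1y_0)(x_0y_1)$ becomes
\[
N(x_0y_0)(x_1y_1)=\sqrt{mm'}\,(X^2-Y^2)+(m'-m)XY .
\]
Since $mm'\ge N-1$, we have $(m'-m)/\sqrt{mm'}\le L$. Hence
\[
p_1\le q_1+L\sqrt{p_1q_1}+\frac N{\sqrt{mm'}}\sqrt{p_0}\,|x_1y_1| .
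\]
The bound $|x_1y_1|\le\sqrt{P_2}$ gives (\ref{I1}). The overlap $d$ of $\ket{D_1^I}\ket{D_1^J}$ with $\ket{D_2}$ satisfies $d^2=2mm'/[N(N-1)]$, and
\[
|x_1y_1|\le d\sqrt{p_2}+\sqrt{(1-d^2)q_2}\,.
\]
As $N^2(1-d^2)/(mm')\le N(N-2)/(N-1)\le N$, this gives (\ref{I2}).

For (\ref{I3}), let $d_i$ be the overlap of $\ket{D_i^I}\ket{D_{k-i}^J}$ with $\ket{D_k}$. Then $d_0^2=\binom{m'}k/\binom Nk$ and $d_1^2=m\binom{m'}{k-1}/\binom Nk$. Since $m'\ge N/2$, we get $d_0d_1\ge\epsilon_kN^{-1/2}$. Also $|x_iy_{k-i}|\ge d_i\sqrt{p_k}-\sqrt{q_k}$ for $i=0,1$. Therefore
\[
d_0d_1p_k-2\sqrt{p_kq_k}\le|x_0y_k||x_1y_{k-1}|=|x_0y_{k-1}||x_1y_k|\le\sqrt{P_{k-1}P_{k+1}} .
\]
The first inequality is trivial if one of the two lower bounds is negative, because its left side is then nonpositive.
\end{proof}

\subsection{The GHZ state}

For $\theta<\pi/(4N)$, Eq.~(\ref{FG}) gives $\mathcal F_g>1/2$, so $\rho$ is genuinely entangled. Conversely, take $\vec e$ orthogonal to the $z$-axis. Use two equally likely momentum branches, in which all spins are rotated about $z$ by $+\Omega$ or by $-\Omega$. The coherence between $\ket{0\cdots0}$ and $\ket{1\cdots1}$ is multiplied by $\cos N\Omega$. At $\Omega=\pi/(2N)$ it vanishes and the state is fully separable. Thus $\Omega_c(G)=\pi/(2N)$.

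\subsection{Survival of entanglement for W and Dicke states}

{\it Lower bound in (a).} Suppose that $\rho$ is biseparable and $\theta\le N^{-3/4}$. By (\ref{FW}), $1-p_1\le3N^{-1/2}$. Hence $p_0$, $p_2$ and $q_1$ are all $O(N^{-1/2})$. As $L\le\sqrt N$, inequality (\ref{I2}) gives
\[
1-O(N^{-1/2})\le\sqrt N\Bigl[\sqrt{q_1}+\tfrac12(p_0+q_2)\Bigr].
\]
Insert (\ref{asym}) and $\bar u\le\theta^2-\bar z$, and maximize over $\bar z$:
\[
1-O(N^{-1/2})\le N^{3/2}\theta^2+2\sqrt{N\bar z}-\tfrac12N^{3/2}\bar z\le N^{3/2}\theta^2+2N^{-1/2}.
\]
This proves $\Omega_c(W)\ge2N^{-3/4}[1-O(N^{-1/2})]$.

\medskip
{\it Proof of (b).} Suppose that $\rho$ is biseparable and $\theta\le\pi/(4N)$. In (\ref{I1}) use $2\sqrt{p_0P_2}\le1-p_1-q_1$ and $M\ge1$. After division by $\sqrt{p_1}$ we obtain
\[
\sqrt{p_1}-M\,\frac{1-p_1}{\sqrt{p_1}}\le L\sqrt{q_1}.
\]
The left side increases with $p_1$. By (\ref{FW}) it is at least $\cos\chi-M\sin\chi\tan\chi$, where $\chi^2\le7\pi^2/144$. The ratio $\sin\chi\tan\chi/\chi^2$ is increasing, because $\sec\chi-\cos\chi$ has nonnegative Taylor coefficients. At $\chi^2=7\pi^2/144$ it is below $1.105$. Consequently
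\[
1-K\chi^2\le L\sqrt{q_1},\qquad K=\tfrac12+1.105\,M .
\]
Substitute $\chi^2$ from (\ref{FW}) and the bound (\ref{q1}), and maximize over $\bar z$. This gives
\begin{equation}\label{three}
1\le K(3N-2)\frac{\pi^2}{16N^2}+L(N-1)\frac{\pi^2}{16N^2}+\frac{N-2}{3K(N-1)} .
\end{equation}
The three terms are bounded from above as follows.
\begin{center}
\begin{tabular}{c|ccc|c}
&first&second&third&sum\\\hline
$N=3$&0.8022&0.0970&0.0997&0.9989\\
$N=4$&0.685&0.134&0.126&0.945\\
$N\ge5$&0.604&0.155&0.178&0.937
\end{tabular}
\end{center}
In the last row, the first term decreases with $N$, and the third is at most $1/(3K)$ with $K$ increasing. The second is at most $\pi^2/64$, since
\[
N^4-16(N-2)^2(N-1)=(N^2-8N+8)^2\ge0 .
\]
Every sum is below one, which contradicts (\ref{three}). As the minimum defining $\Omega_c$ is attained, (b) follows.

\medskip
{\it Lower bound in (c).} Let $\theta\le N^{-3/4}$ and $|S|=k$. Implied constants may now depend on $k$. In the expansion of $\bra SU\ket{D_k}$ by (\ref{single}), there are $\binom kl\binom{N-k}l$ terms that move $l$ excitations. Each has relative size at most $\tan^{2l}\theta$. The term with $l=0$ is $\prod_{j\in S}\gamma_j=1+O(\theta)$. Hence
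\[
\bra SU\ket{D_k}=\binom Nk^{-1/2}\Bigl(\prod_jc_j\Bigr)\bigl[1+O(\theta+N\theta^2)\bigr].
\]
Since $|\prod_jc_j|=1-O(N\theta^2)$, both $\sqrt{q_k}$ and $1-p_k$ are $O(\theta+N\theta^2)$. If $\rho$ is biseparable, (\ref{I3}) yields $N^{-1/2}=O(\theta+N\theta^2)$. But $\theta=o(N^{-1/2})$, so $\theta$ is at least a constant multiple of $N^{-3/4}$.

\subsection{Loss of entanglement for W and Dicke states}

We now construct the momentum distribution. Take $\vec e$ along $z$, put $\sigma^+=\ket1\bra0$ and $\sigma^-=\ket0\bra1$, and use only the rotations of maximal angle,
\[
U(\varphi)=\cos\theta+\sin\theta\,(e^{i\varphi}\sigma^+-e^{-i\varphi}\sigma^-).
\]
The phase $\varphi$ is set by the azimuth of the momentum. Choose a common phase $\varphi_0$ uniformly. Given $\varphi_0$, choose the $N$ phases independently with the Poisson density
\[
\frac1{2\pi}\,\frac{1-r^2}{|1-re^{i(\varphi-\varphi_0)}|^2},\qquad r=\frac1{\sqrt2}.
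\]
The means of $e^{i\varphi}$ and $e^{2i\varphi}$ are $re^{i\varphi_0}$ and $r^2e^{2i\varphi_0}$. So, given $\varphi_0$, each spin passes through the channel
\begin{equation}\label{channel}
X\mapsto\cos^2\theta\,\bigl[VXV^\dagger+t^2F(X)\bigr],\qquad t=\frac{\tan\theta}{\sqrt2},
\end{equation}
where
\[
V=1+t(e^{i\varphi_0}\sigma^+-e^{-i\varphi_0}\sigma^-),\qquad F(X)=\sigma^+X\sigma^-+\sigma^-X\sigma^+ .
\]
The map $F$ measures the qubit and prepares the opposite state. In the $N$-fold product of (\ref{channel}), every term that contains $F$ is therefore biseparable. We share the one term without $F$ equally among the $N$ terms with a single $F$. This way of sharing a noiseless term was used for networks in \cite{CPV}.

The vector $V^{\otimes N}\ket{D_k}$ has amplitude $e^{i(n-k)\varphi_0}f_N(n)$ on each string with $n$ excitations, where
\begin{equation}\label{f}
f_N(n)=\binom Nk^{-1/2}\sum_l(-1)^{k-l}\binom nl\binom{N-n}{k-l}t^{\,n+k-2l}.
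\end{equation}
The average over $\varphi_0$ removes all coherences between different $n$.

Fix a qubit $j$. Let $\ket{0,n}$ and $\ket{1,n}$ be the products of a basis state of $j$ with the $n$-excitation Dicke state of the other $N-1$ qubits. When $F$ acts on qubit $j$ of $\ket{D_k}$, it gives $(1-k/N)\proj{1,k}$ plus another product term. Consequently
\begin{equation}\label{split}
\frac\rho{\cos^{2N}\theta}=\frac1N\sum_jR_j+(\text{a positive biseparable operator}),
\end{equation}
where
\begin{align*}
R_j&=\sum_{n=0}^N\binom Nnf_N(n)^2\proj{D_n}+\sum_{n=0}^{N-1}b_n\proj{1,n},\\
b_n&=(N-k)\,t^2\binom{N-1}nf_{N-1}(n)^2 .
\end{align*}
The diagonal entry of $R_j$ at $\ket{0,n}$ is $a_n=\binom{N-1}nf_N(n)^2$, and the entry at $\ket{1,n}$ is at least $b_n$. The only off-diagonal entries connect $\ket{0,n}$ with $\ket{1,n-1}$, for $1\le n\le N-1$. They equal
\[
g_n=\sqrt{\binom{N-1}n\binom{N-1}{n-1}}\;f_N(n)^2 .
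\]

Consider an operator on the span of $\ket{0,n-1},\ket{0,n},\ket{1,n-1},\ket{1,n}$, with nonnegative diagonal entries $e_1,e_2,e_3,e_4$ in this order and a single real coherence $g$ between the middle two vectors. If
\begin{equation}\label{PPT}
g^2\le\min(e_2e_3,\;e_1e_4),
\end{equation}
then it is positive and has positive partial transpose. It acts on a $2\times2$ system, so it is separable \cite{Horodecki}. We shall split $R_j$ into such blocks, one for each $g_n$.

\medskip
{\it Upper bound in (c).} Fix $k$ and let $Nt^2\to0$. In (\ref{f}), the term with $l=\min(n,k)-s$ is at most $\binom ks(Nt^2)^s$ times the term with $s=0$. Hence, uniformly in $n$,
\[
|f_N(n)|=\binom Nk^{-1/2}\bigl[1+O(Nt^2)\bigr]\times
\begin{cases}\binom{N-n}{k-n}\,t^{k-n},&n\le k,\\[3pt] \binom nk\,t^{n-k},&n\ge k.\end{cases}
\]
It follows that $b_n=Nt^2a_n[1+o(1)]$ uniformly in $n$, and that
\[
\frac{g_n}{\sqrt{a_na_{n-1}}}=\Bigl|\frac{f_N(n)}{f_N(n-1)}\Bigr|=
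\begin{cases}O\bigl(1/(Nt)\bigr),&1\le n\le k,\\ O(t),&n>k.\end{cases}
\]
Give the $n$-th block the coherence $g_n$ and the diagonal $\nu_n(a_{n-1},a_n,b_{n-1},b_n)$. Condition (\ref{PPT}) is met with
\begin{equation}\label{nu}
\nu_n=O(N^{-3/2}t^{-2})\quad(n\le k),\qquad \nu_n=O(N^{-1/2})\quad(n>k).
\end{equation}
Choose $t^2=CN^{-3/2}$ with a large constant $C$. For large $N$, all $\nu_n$ are then at most $1/2$. Each diagonal entry is used by at most two blocks. What remains of $R_j$ is therefore diagonal and nonnegative in a product basis. So $R_j$ is separable between $j$ and the rest, and $\rho$ is biseparable by (\ref{split}). This completes (c).

\medskip
{\it Upper bound in (a).} For $k=1$ we have $f_N(n)=N^{-1/2}t^{n-1}[n-(N-n)t^2]$. To reach the sharp constant we add to each $R_j$ a coherence that cancels in the sum over $j$. Define
\[
\ket{w_j}=\frac{\sqrt{N-1}\,\ket{1,0}-\ket{0,1}}{\sqrt N},\qquad
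\Delta_j=-\frac{\ket W\bra{w_j}+\ket{w_j}\bra W}{2\sqrt N}.
\]
The vector $\ket{w_j}$ is a multiple of $\ket{\{j\}}-\ket W/\sqrt N$, with a factor independent of $j$. Hence $\sum_j\Delta_j=0$, and (\ref{split}) remains true with $R_j+\Delta_j$ in place of $R_j$.

Put $\tan^2\theta=TN^{-3/2}$ with $1\le T\le2$, and $\varepsilon=Nt^2=T/(2\sqrt N)$. All error terms below are uniform in $T$. The blocks with $n\ge2$ are formed as before. By (\ref{nu}) they use a fraction $O(N^{-1/2})$ of $a_1$ and $b_1$, and none of the entries at $\ket{0,0}$ and $\ket{1,0}$. The first block receives everything that is left. With $\pi_1=[1-(N-1)t^2]^2=1+O(N^{-1/2})$, its entries are
\begin{align*}
e_1&=a_0=\varepsilon,\\
e_2&\ge(1-\nu_2)\,a_1=1+O(N^{-1/2}),\\
e_3&=(N-1)^2t^4+\frac{\pi_1}N-\frac{\sqrt{N-1}}{N^{3/2}}=\varepsilon^2\bigl[1+O(N^{-1/2})\bigr],\\
e_4&\ge(1-\nu_2)\,b_1=\varepsilon\bigl[1+O(N^{-1/2})\bigr],\\
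g&=\frac{\pi_1\sqrt{N-1}}N-\frac{N-2}{2N^{3/2}}=\frac1{2\sqrt N}\bigl[1+O(N^{-1/2})\bigr].
\end{align*}
Both products in (\ref{PPT}) are at least $T^2[1-O(N^{-1/2})]/(4N)$, while $g^2=[1+O(N^{-1/2})]/(4N)$. The condition therefore holds for $T=1+CN^{-1/2}$, with $C$ a sufficiently large constant and $N$ large. Each $R_j+\Delta_j$ is then separable, and $\rho$ is biseparable. Since $\Omega\le2\tan\theta$,
\[
\Omega_c(W)\le2N^{-3/4}\bigl[1+O(N^{-1/2})\bigr].
\]
The theorem is proved. \hfill$\Box$

\medskip
The worst momentum state divides the rotation equally between a collective part and an individual part. Entanglement is lost when the product $\alpha\beta$ of their strengths reaches $1/(2\sqrt N)$. A similar condition on a product of two noises appears in the work of Kafri and Taylor \cite{KT} on non-entangling interactions.

The individual part is essential. If all particles undergo the same rotation in each branch, then $q_1=q_2=0$. For a biseparable state, (\ref{I2}) and $2\sqrt{p_0p_2}\le1-p_1$ then force $p_1<1/2$. By (\ref{FW}), the W-state under equal rotations stays genuinely entangled for all
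\begin{equation}\label{equal}
\Omega\le\frac\pi{2\sqrt{3N-2}} .
\end{equation}

\section{Conclusion}

The genuine spin entanglement of $N$ boosted particles has been investigated in the worst case over all momentum states. The critical Wigner angle is $\pi/(2N)$ for the GHZ state and asymptotically $2N^{-3/4}$ for the W-state. At its critical angle the W-state can be biseparable although its fidelity is still $1-O(N^{-1/2})$. The lower bounds use only the size of the rotations, so they also apply to arbitrarily correlated errors in local reference frames.

These angles fix a limiting speed for the particles. By (\ref{angle}), the spins are genuinely entangled for every inertial observer and every allowed momentum state if and only if $\tanh(\eta/2)\le\sin(\Omega_c/2)$. In units of the speed of light, the limit is
\[
v_c=\frac{2\sin(\Omega_c/2)}{1+\sin^2(\Omega_c/2)} .
\]
It is asymptotically $\pi/(2N)$ for the GHZ state and $2N^{-3/4}$ for the W-state.

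Equal rotations of all particles are much less harmful to a large W-state, which by (\ref{equal}) tolerates angles of order $N^{-1/2}$. They do not help the GHZ state, whose worst case already has equal rotations. We have not determined the exact value of $\Omega_c(W)$ at finite $N$, the sharp constants for Dicke states with $k\ge2$, or the behavior when $k$ grows with $N$.

{\it In conclusion:} the W-state keeps its genuine entanglement up to a larger Wigner angle than the GHZ state for every $N\ge3$, and the ratio of the two critical angles grows as $(4/\pi)N^{1/4}$.

\end{document}
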